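\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand\EA{\mathsf{EA}}
\newcommand\PA{\mathsf{PA}}
\newcommand\ZF{\mathsf{ZF}}
\newcommand\RCA{\mathsf{RCA}_0}
\newcommand\WKL{\mathsf{WKL}_0}
\newcommand\ACA{\mathsf{ACA}_0}
\newcommand\ATR{\mathsf{ATR}_0}
\newcommand\PCA{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand\ISig{\mathrm{I}\Sigma}
\newcommand\BSig{\mathrm{B}\Sigma}
\newcommand\Acal{\mathcal{A}}
\newcommand\Bcal{\mathcal{B}}
\newcommand\rest{\mathbin{\upharpoonright}}
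\newcommand\cat{{}^\frown}
\newcommand\seq[1]{\langle #1\rangle}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\Stage}{Stage}
\DeclareMathOperator{\Con}{Con}

\title{Synonymy in first-order and second-order arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two theories are synonymous if they have a common definitional extension. The theories $\ISig_1$, $\RCA$, and $\WKL$ have long been known to interpret one another. We prove that they are synonymous. More generally, mutual interpretability implies synonymy for a class of finitely axiomatized theories which contains these three, all $\ISig_n$, $\ACA$, and $\PCA$. Every theory in the class is synonymous with elementary arithmetic plus a single $\Pi_1$ sentence. The main step recasts an arbitrary model of one theory as a definable generic ultrapower of a minimal model of the other.
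\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics offers many theories which look different and yet interpret each other. The numbers of a model of $\RCA$ satisfy $\ISig_1$, and a model of $\ISig_1$ becomes a model of $\RCA$ when it is given its $\Delta_1$-definable sets. H\'ajek \cite{Hajek} showed that a larger, but still definable, supply of sets gives a model of $\WKL$; see also \cite{Avigad,Wong}. So these three theories are mutually interpretable. But the interpretations forget a great deal. If we start with $(\omega,\mathcal P(\omega))$, pass to its numbers, and come back, then only countably many sets remain.

Two stricter notions of sameness forbid such losses.

\begin{definition*}
Two theories are \emph{bi-interpretable} if they interpret each other in such a way that both composite interpretations are provably and definably isomorphic to the identity. They are \emph{synonymous}, or \emph{definitionally equivalent}, if both composites can be taken to be the identity itself.
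\end{definition*}

Synonymy is strictly stronger, even for natural theories \cite{CM}. And in the presence of full induction or replacement, bi-interpretability is already very restrictive.

\begin{theorem*}[Visser \cite{Visser06}, Enayat \cite{Enayat}]
Bi-interpretable extensions of $\PA$ in its own language have the same theorems. The same holds for $\ZF$.
\end{theorem*}

This property, called tightness, tends to fail for fragments. Freire and Williams \cite{FW} found distinct bi-interpretable extensions of $\ACA$ and of stronger subsystems of second-order arithmetic. Enayat and {\L}e{\l}yk \cite{EL} did the same for $\ISig_n$, and Glazer and Meadows \cite{GM} for many weak set theories. Gruza, Ko{\l}odziejczyk, and {\L}e{\l}yk \cite{GKL} showed that some proper subtheories of $\PA$ are nonetheless tight.

The bi-interpretable theories in these counterexamples are extensions chosen for the purpose, and they describe models of a very special form. That leaves open how the standard fragments themselves are related.

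\begin{question*}
Are $\ISig_1$, $\RCA$, and $\WKL$ bi-interpretable? More generally, when are two mutually interpretable, finitely axiomatized theories of arithmetic bi-interpretable, or synonymous?
\end{question*}

We know of no earlier answer to the first question in either direction. The example of $(\omega,\mathcal P(\omega))$ shows that a bi-interpretation with $\ISig_1$ cannot keep the numbers fixed. Once the numbers are allowed to move, the answer turns out to be positive.

\begin{maintheorem}\label{main1}
The theories $\ISig_1$, $\RCA$, and $\WKL$ are synonymous. More generally, for $n\ge1$ every finitely axiomatized theory between $\RCA+\ISig^0_n$ and $\WKL+\ISig^0_n$ is synonymous with $\ISig_n$.
\end{maintheorem}

This is an instance of a general collapse. Write $\EA$, and also $\ISig_0$, for $\mathrm I\Delta_0+\exp$.

\begin{maintheorem}\label{main2}
Two theories from the following list are synonymous if and only if they are mutually interpretable.
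\begin{itemize}
\item $\ISig_n+\beta$, where $n\ge0$ and $\beta$ is a Boolean combination of $\Sigma_{n+1}$ sentences;
\item the second-order theories of Main Theorem~\ref{main1}; and
\item $\ACA$ and $\PCA$.
\end{itemize}
Each of them is synonymous with $\EA+\pi$ for some $\Pi_1$ sentence $\pi$.
\end{maintheorem}

For example, $\ISig_1$ is synonymous with $\ISig_1+\neg\Con(\ISig_1)$. Behind both results is a universality property, which is a very strong failure of tightness.

\begin{maintheorem}\label{main3}
Let $B$ be on the list above. Every finitely axiomatized sequential theory which defines a linear order of its universe and interprets $B$ is bi-interpretable with a finite extension of $B$.
\end{maintheorem}

The proof draws on several known techniques. Hulls in which a cut is definable go back to Paris and Kirby \cite{PK} and Lessan \cite{Lessan}, and they are used for bi-interpretations in \cite{EL,GKL}. Definable generics are due to Feferman \cite{Feferman65}. From \cite{FW} we use the device of a minimal model which defines an enumeration of itself, and hence a generic, by formulas which keep their meaning in the generic extension. Our extension is an ultrapower stretched along a linear order, in the manner of Ehrenfeucht and Mostowski \cite{EM} and Gaifman \cite{Gaifman}; compare also the generalized indiscernibles of \cite{AH}. What has to be added is a way for the ultrapower to record an arbitrary ordered structure, and to recover both that structure and its own construction, when induction is available only on a cut. The last step is a form of Pe{\l}czy\'nski's decomposition method \cite{Pelczynski}.

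Section~\ref{sec:review} collects background and introduces Skolem theories. Section~\ref{sec:generic} builds the minimal model and its generic, and Section~\ref{sec:universal} uses them to prove universality. The main theorems are derived in Section~\ref{sec:arithmetic}. In Section~\ref{sec:final} we show that the collapse does not extend to all finitely axiomatized theories of arithmetic.

\section{Review of interpretations and sequential theories}\label{sec:review}

Theories are one-sorted and have finite signatures. We formulate second-order arithmetic with a predicate for the numbers and with extensionality for sets. Our references for fragments of arithmetic are \cite{HP,Simpson}. All theories named in the main theorems are finitely axiomatizable. A \emph{finite extension} of a theory adds one sentence of the same language.

Interpretations and definitions are parameter-free unless we say otherwise. An interpretation may use tuples, and it may interpret equality by an equivalence relation. It is \emph{identity-preserving} if it does neither. We write $U\equiv V$ for synonymy.

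\begin{definition}
A theory is \emph{sequential} if it defines a membership relation on its whole universe, not necessarily extensional, which provably has an empty set and allows any element to be adjoined to any set. We call a theory \emph{ordered} if it is finitely axiomatized, is sequential, and defines a linear order of its universe. A theory \emph{has pairing} if it defines an injective binary function $\seq{\cdot,\cdot}$ on its universe and an element $o$ outside the range of this function.
\end{definition}

Finite extensions of $\EA$ and of $\RCA$ are ordered and have pairing. In the second case, put the numbers before the sets and compare two sets at their least difference. Sequential theories can code tuples, so interpretations in them can be taken to be one-dimensional.

\subsection{Bi-interpretability and synonymy}

The next lemma lets us verify a bi-interpretation from one side.

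\begin{lemma}\label{lem:onesided}
Let $A$ be finitely axiomatized. Suppose that fixed formulas provide, for every $\Acal\models A$,
\begin{itemize}
\item a model $N\models B$ interpreted in $\Acal$, and a structure $\Acal^*$ interpreted in $N$;
\item an $\Acal$-definable isomorphism $\Acal\to\Acal^*$; and
\item an $N$-definable isomorphism $N\to N^*$, where $N^*$ is obtained from $\Acal^*$ as $N$ is from $\Acal$.
\end{itemize}
Then these formulas give a bi-interpretation between $A$ and a finite extension of $B$.
\end{lemma}

\begin{proof}
Add to $B$ the sentence saying that the formulas for $\Acal^*$ define a model of $A$, and that the last formula defines an isomorphism from the universe onto $N^*$. Every $N$ as above satisfies this sentence. Now apply the completeness theorem.
\end{proof}

\begin{theorem}[Friedman and Visser \cite{FV}]\label{thm:FV}
If two sequential theories are bi-interpretable by identity-preserving interpretations, then they are synonymous.
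\end{theorem}

We will also use the disjoint sum $U\boxplus V$ of finitely axiomatized theories. Make their signatures relational and disjoint, and add a propositional letter. The axiom says that if the letter is true then $U$ holds and the relations of $V$ are empty, and that if it is false then the reverse happens. Definition by cases shows that $\boxplus$ respects synonymy, that it is commutative and associative up to synonymy, and that
\[
U\equiv(U+\varphi)\boxplus(U+\neg\varphi).
\]

\subsection{Cuts and consistency}

By a \emph{cut} in a model of $\EA$ we mean a nonempty initial segment, possibly everything, which is closed under successor, addition, multiplication, and $x\mapsto x^{\lceil\log x\rceil}$. By Solovay's method of shortening, every class which contains $0$ and is closed under successor includes a cut uniformly definable from it. We use two standard facts about cut-free consistency; see \cite{Pudlak} for the first and \cite{Visser90,Visser17} for the second.

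\begin{theorem}\label{thm:cuts}
Let $U$ be finitely axiomatized.
\begin{enumerate}
\item If $U$ is sequential, then every interpretation of $\EA$ in $U$ has a $U$-definable cut which provably contains no cut-free refutation of $U$.
\item The theory $\mathrm I\Delta_0+\Omega_1+{}$``$U$ has no cut-free refutation'' interprets $U$.
\end{enumerate}
\end{theorem}

Put $\tow(0)=1$ and $\tow(n+1)=2^{\tow(n)}$. In $\EA$ this is a partial function with a $\Delta_0$ graph, and its domain is closed under successor.

\subsection{Skolem theories}

We need theories whose models have small, well-behaved submodels.

\begin{definition}
A \emph{Skolem theory} is a finitely axiomatized universal theory $B$ with the following properties. Its language includes a predicate for numbers, the symbols of arithmetic, a constant $\varepsilon$, and function symbols $\lh(s)$, $(s)_i$, and $s\cat x$. Below, $i$ and $n$ range over numbers.
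\begin{enumerate}[(S1)]
\item $B$ proves that the numbers satisfy $\EA$, that $\lh(s)$ is a number, and that $\lh(\varepsilon)=0$. It proves that $s\cat x$ has length $\lh(s)+1$ and lists the entries $(s)_i$, $i<\lh(s)$, followed by $x$.
\item For every quantifier-free $\varphi(i,\bar y)$ there is a term $c(n,\bar y)$ which is provably the binary code of $\{i<n:\varphi(i,\bar y)\}$.
\item For every term $t(i,\bar y)$ there is a term $t'(n,\bar y)$ which provably has length $n$ and entries $t(i,\bar y)$ for $i<n$.
\end{enumerate}
\end{definition}

We will see in Section~\ref{sec:arithmetic} that $\ISig_n$, $\ACA$, and $\PCA$ have definitional extensions of this kind. By (S1), Skolem theories are sequential. Call a formula \emph{bounded} if its quantifiers range over the numbers below given terms.

\begin{lemma}\label{lem:bounded}
In a Skolem theory every bounded formula is equivalent to a quantifier-free one, and induction holds for bounded formulas. Every provably total function with a bounded graph is given by a term.
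\end{lemma}

\begin{proof}
The first two claims follow from (S2), since $\exists i<n\,\varphi$ says that a certain code is nonzero. If $c\in\{0,1\}$ is the truth value of a bounded formula, then the term $(\varepsilon\cat y\cat y')_c$ performs definition by cases. The last claim now follows from Herbrand's theorem.
\end{proof}

In particular, bounded formulas are absolute between a model of a Skolem theory and its substructures. Our construction also needs a very large definable number. It comes from a variant of Feferman's interpretation of inconsistency \cite{Feferman60}.

\begin{lemma}\label{lem:large}
Every Skolem theory $B$ interprets a Skolem theory $B'$ with the following properties. It is a definitional extension, by constants $p$ and $a$, of a finite extension of $B$. It proves $a=\tow(4p)$, and it proves that $p$ lies above a certain definable cut.
\end{lemma}

\begin{proof}
By the diagonal lemma choose $\sigma$ equivalent over $\EA$ to ``there is a cut-free refutation $q$ of $B+\sigma$ such that $\tow(4q)$ exists''. In a model of $B+\neg\sigma$, take a cut on which $\tow(4q)$ always exists. This cut contains no cut-free refutation of $B+\sigma$, so it interprets $B+\sigma$ by Theorem~\ref{thm:cuts}(2). In a model of $B+\sigma$ use the identity interpretation. Thus $B$ interprets $B+\sigma$.

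Over $B+\sigma$, let $p$ be the least such refutation and let $a=\tow(4p)$. These definitions are bounded, so the resulting theory $B'$ is universal. Properties (S2) and (S3) persist, since constants can be substituted for variables. Theorem~\ref{thm:cuts}(1) gives a cut which omits $p$.
\end{proof}

\section{Minimal models and definable generics}\label{sec:generic}

Throughout this section and the next, $A$ is an ordered theory which interprets a Skolem theory $B$. Our aim is to show that $A$ is bi-interpretable with a finite extension of $B$. So we may replace $B$ by the theory $B'$ of Lemma~\ref{lem:large}.

We may also assume that the signature of $A$ is a single relation $R$, of arity $r$, and that every element occurs in some tuple of $R$. Indeed, write the signature as relations $R_1,\dots,R_l$ of a common arity, and let $R_0$ be the full relation. Let $R(\bar x,v,v_0,\dots,v_l)$ say that $v=v_j$ for exactly one $j$, and that $R_j(\bar x)$ holds for this $j$. Then $R$ is interdefinable with the original signature.

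Fix $\Acal\models A$, with its linear order $\prec$, and let $\Bcal\models B$ be the interpreted model. Elements of $\Bcal$ are equivalence classes of elements of $\Acal$, which are said to \emph{represent} them. Numbers are those of $\Bcal$ until further notice, and $k$ also denotes the set of numbers below $k$. None of the formulas we write down will depend on $\Acal$.

\subsection{The minimal model}

By sequentiality, $\Acal$ has a definable family of functions $\bar u\colon k\to\Acal$ which contains the empty function and is closed under appending an element. (Use sets of Kuratowski pairs whose first coordinates represent numbers.) We call these functions \emph{strings}.

\begin{lemma}\label{lem:strings}
There is an $\Acal$-definable cut $I$ such that the following hold for all $k\in I$ and all strings $\bar u,\bar v$ with lengths in $I$.
\begin{enumerate}[(a)]
\item The set of $r$-tuples $e$ of positions with $R(\bar u\circ e)$ is coded in $\Bcal$. So are $\{(i,j):u_i\prec v_j\}$ and $\{(i,j): i<k\text{ and }u_j\text{ represents }i\}$.
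\item If $\pi$ is a coded map from $k$ to the positions of the concatenation $\bar u\bar v$, then $(\bar u\bar v)\circ\pi$ is a string.
\item There is a string of length $k$ whose $i$-th entry represents $i$, for each $i<k$.
\item If $A$ has pairing, there is a definable injection from the strings with lengths in $I$ into $\Acal$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a formula $\psi(i,\bar w)$ of $\Acal$, consider the class of $k$ such that $\{i<k:\psi(i,\bar w)\}$ is coded for all $\bar w$. It contains $0$ and is closed under successor. The same is true of the class of $k$ satisfying (b) for all $\bar u,\bar v,\pi$, and of the class of $k$ satisfying (c). A cut inside finitely many of these classes gives (a)--(c), since closure under multiplication lets us treat tuples as numbers.

For (d), call $c$ a list code for $\bar u\colon k\to\Acal$ if there is a string $c_0,\dots,c_k$ with $c_0=o$, $c_{i+1}=\seq{c_i,u_i}$, and $c_k=c$. Consider the $k\in I$ such that list codes define an injective function on the strings of length at most $k$. This class contains $0$. It is closed under successor, because strings can be restricted by (b), pairing is injective, and $o$ is not a pair. Shorten $I$ once more.
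\end{proof}

By (a) and (b), a string with length in $I$ can be sorted into a $\prec$-increasing string with the same range, and two such strings can be merged. The maps which match up their positions are coded.

Next we enumerate a hull inside $\Bcal$. By (S3) and Lemma~\ref{lem:bounded} there is a term $\Gamma(s)$ which, for $n=\lh(s)$, lists in this order
\begin{itemize}
\item the entries of $s$, and then $s$ itself;
\item the numbers $0,\dots,n$; and
\item the values of all function symbols, constants included, on entries of $s$.
\end{itemize}
Its length is $g(n)$ for a polynomial $g$ with $g(n)\ge 2n+2$. Put $\ell_0=0$ and $\ell_{m+1}=g(\ell_m)$. This function is elementary, and there is a standard $\gamma$ with $2^m\le\ell_m\le2^{2^{\gamma m}}$ for $m\ge1$.

The \emph{stages} are $S_0=\varepsilon$ and $S_{m+1}=\Gamma(S_m)$. Since $S_i$ occurs at position $\ell_i$ of every later stage, this recursion has a bounded definition. Namely, let $\Stage(m,S)$ say that $\lh(S)=\ell_m$, and that the list
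\[
(S)_{\ell_0},\ \dots,\ (S)_{\ell_{m-1}},\ S
\]
begins with $\varepsilon$ and proceeds by applying $\Gamma$. By bounded induction there is at most one such $S$, and if it exists then the earlier stages exist and are extended by it. If $S_m$ exists then so does $S_{m+1}$.

Fix an $\Acal$-definable cut $J$ below $p$ such that, for all $m\in J$, the stage $S_m$ exists and $\ell_m\in I$. Call a number \emph{small} if it is below $\ell_m$ for some $m\in J$. Thus $2^m$ is small for $m\in J$, and every small number is below $2^{2^m}$ for some $m\in J$. For $k\in J$, subsets of $k^r$ and maps between subsets of $k$ have small codes. For small $i$ let $s_i$ be the $i$-th entry of the stages, and put
\[
K=\{s_i : i\text{ is small}\}.
\]

\begin{lemma}\label{lem:K}
$K$ is a substructure of $\Bcal$, and hence a model of $B$. It contains all small numbers. For $m\in K$, we have $K\models\exists S\,\Stage(m,S)$ if and only if $m\in J$.
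\end{lemma}

\begin{proof}
By the definition of $\Gamma$, the set $K$ is closed under the function symbols and contains the small numbers and the $S_m$ for $m\in J$. Suppose that $K\models\Stage(m,S)$ with $m\notin J$. Then $S=S_m$ in $\Bcal$, so every element of $K$ is an entry of $S$. By (S2) and the pigeonhole principle in $K$, some number $n\le\lh(S)$ of $K$ is not an entry of $S$. This is a bounded property of $n$ and $S$, so it also holds in $\Bcal$, a contradiction.
\end{proof}

\subsection{A Ramsey theorem for frames}

Indiscernibles indexed by $(\Acal,\prec)$ would remember only the order. To remember $R$ as well, we attach to each $r$-tuple of potential indiscernibles a large set of potential witnesses. Eventually a witness will exist exactly when the tuple is in $R$.

Work in $K$. Let $H_0$ be the set of numbers below $\tow(2p)$. For $h\in H_0^r$ let $Z_0(h)$ be consecutive intervals of length $a=\tow(4p)$, in the lexicographic order of the $h$. The \emph{label} of a member of $Z_0(h)$ is $h$.

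\begin{definition}
A \emph{frame} consists of a coded set $H\subseteq H_0$ of \emph{vertices} and a coded family of \emph{blocks} $Z(h)\subseteq Z_0(h)$ for $h\in H^r$. A \emph{subframe} is obtained by shrinking $H$ and the blocks. A frame is \emph{$d$-large} if it has at least $\tow(2p-d)$ vertices and each block has at least $\tow(4p-d)$ members.

A \emph{shape} is a pair $(k,E)$ with $k\in J$ and $E\subseteq k^r$ coded. It is \emph{full} if $E=k^r$. A \emph{$(k,E)$-point} of a frame is a pair $\xi=(x,z)$, where $x\colon k\to H$ is increasing and $z$ is a function on $E$ with $z(e)\in Z(x\circ e)$. Points are identified with their canonical codes.
\end{definition}

Suppose that $(x,z)$ has shape $(k',E')$, that $\iota\colon k\to k'$ is increasing, and that $\iota\circ e\in E'$ for all $e\in E$. The \emph{restriction} of $(x,z)$ along $\iota$ is the $(k,E)$-point $(x\circ\iota,\ e\mapsto z(\iota\circ e))$.

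We use the finite Ramsey theorem in the form
\begin{equation}\label{eq:ramsey}
\tow(j+4k)\longrightarrow\big(\tow(j)\big)^k_{\tow(j)}\qquad\text{for }1\le k\le\tow(j).
\end{equation}
This is a generous version of the bound of Erd\H os and Rado \cite{ER}: with $c$ colors, if $n$ suffices for exponent $k$, then $(2c^{(n+1)^k})^{n+1}$ suffices for exponent $k+1$. All objects in this induction are bounded by an elementary function of $\tow(j+4k)$. So $\EA$ proves \eqref{eq:ramsey} whenever that number exists.

\begin{lemma}\label{lem:ramsey}
In $K$, let $1\le k\in J$ and $d'=d+5k^r\le p$. Every coded coloring of the full $k$-points of a $d$-large frame with at most $\tow(p)$ colors is constant on the full $k$-points of some $d'$-large subframe.
\end{lemma}

\begin{proof}
We first make the color depend on the vertices alone. Let $\rho$ be an increasing map from $k^r$, ordered lexicographically, into $\tow(4p-d)$. Together with an increasing $x\colon k\to H$ it determines a point, in which $z(e)$ is the $\rho(e)$-th member of $Z(x\circ e)$. Color $\rho$ by the function sending each $x$ to the color of this point.

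Using $n^n\le 2^{2^n}$ twice, we see that there are at most $\tow(2p+4)$ colors. Put $j=4p-d'+1>3p$. Since $j+4k^r\le4p-d$, relation \eqref{eq:ramsey} with exponent $k^r$ gives a homogeneous set $W$ of size
\[
\tow(j)\ge\tow(j-1)^2\ge|H|^r\cdot\tow(4p-d').
\]
Choose consecutive pieces $W_h\subseteq W$ of size $\tow(4p-d')$, for $h\in H^r$ in lexicographic order. Keep only those members of $Z(h)$ whose rank lies in $W_h$.

If $x$ is increasing then $e\mapsto x\circ e$ preserves the lexicographic order. So every point of the thinned frame arises from an increasing $\rho$ with values in $W$, and its color depends only on $x$. Now apply \eqref{eq:ramsey} to $H$ with $j=2p-d'$. This is allowed because $j\ge p$ and $j+4k\le2p-d$.
\end{proof}

\subsection{The generic sequence}

We regard each $f\in K$ as a function on points by putting $f(\xi)=(f)_\xi$. The codes of all points lie below a bound elementary in $a$. So by (S3), every function on points which is given by a term with parameters in $K$ is of this form. By Lemma~\ref{lem:bounded}, this covers every numerical function with bounded values and a bounded definition.

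Put $d_m=5m^{r+2}$, and let $F_0$ be the frame $(H_0,Z_0)$. Let $F_{m+1}$ be the $d_{m+1}$-large subframe of $F_m$ with least code such that, for all $1\le k\le m$ and $i<\ell_m$, the function
\[
\xi\longmapsto\min(s_i(\xi),\ell_m)
\]
is constant on its full $k$-points. Here a value which is not a number counts as $\ell_m$.

This defines $F_m\in K$ for every $m\in J$. Indeed, $d_{m+1}\le p$ and $(\ell_m+1)^{\ell_m}\le\tow(p)$, because $p$ lies above $J$. Since $d_m+5m^{r+1}\le d_{m+1}$, one step of the recursion takes $m$ applications of Lemma~\ref{lem:ramsey}. The first $m$ steps refer only to $S_m$, $p$, and $a$, and they are coded below a bound elementary in $a$. So bounded induction in $K$ applies. It also follows that $F_m$ has a bounded definition from $S_m$.

Given a shape, say that a property holds \emph{almost everywhere} if, for some $m\in J$, it holds at all points of $F_m$ of that shape. Each $F_m$ has at least $\tow(p)$ vertices, and its blocks are at least as large. So it has points of every shape.

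\begin{lemma}\label{lem:generic}
Let $(k,E)$ be a shape and let $f\in K$.
\begin{enumerate}
\item If the values of $f$ on $(k,E)$-points lie below a small number, then $f$ is constant almost everywhere. In particular, a bounded formula with parameters in $K$ either holds almost everywhere or fails almost everywhere.
\item There is $m\in J$ such that for every $(k,E)$-point $\xi=(x,z)$ of $F_m$, if $f(\xi)$ lies in a block of $F_m$ then $f(\xi)=z(e)$ for some $e\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The case $k=0$ is trivial. Otherwise compose $f$ with the restriction from full $k$-points to $(k,E)$-points. The result is some $s_i$. Choose $m\in J$ such that $k\le m$ and $\ell_m$ exceeds $i$ and the values of $f$. Every $(k,E)$-point of $F_{m+1}$ extends to a full one, so $f$ is constant on these points.

(2) We exclude two possibilities, using (1) for finitely many auxiliary colorings. Then any $m$ at which all these colorings have become constant will do.

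The first possibility is that the label of $f(\xi)$ is not of the form $x\circ e$ with $e\in E$. For each $k'$ with $k\le k'\le k+r$, color a full $k'$-point $\eta=(x',z')$ by the set of pairs $(\iota,e')$ such that $f$ takes the value $z'(e')$ at the restriction of $\eta$ along $\iota\colon k\to k'$. There are at most $(k+r)^{2r}$ possible pairs, so the colors are bounded by a small number.

If the first possibility occurs in $F_m$, add the vertices in the label of $f(\xi)$ to those of $\xi$. We can then extend $\xi$ along some $\iota$ to a full point $\eta$ of $F_m$ with $z'(e')=f(\xi)$, where $e'$ is not of the form $\iota\circ e$ with $e\in E$. Replace $z'(e')$ by another member of its block. The restriction along $\iota$ is still $\xi$, so the pair $(\iota,e')$ has left the color. This contradicts constancy.

The second possibility is that $f(\xi)$ has label $x\circ e$ for some $e\in E$ but differs from $z(e)$. Write $\xi[w]$ for the result of replacing $z(e)$ by $w$. Form a graph on $Z_0(x\circ e)$ by joining $w$ to $f(\xi[w])$ whenever the latter is a different member of this block. No subgraph has more edges than vertices, so every nonempty subgraph has a vertex of degree at most two. Hence the graph is $3$-colorable, by bounded induction.

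Let $\chi_e(\xi)$ be the color of $z(e)$ in the least proper $3$-coloring, and color $\xi$ by $\seq{\chi_e(\xi):e\in E}$. There are at most $3^{k^r}$ colors. The graph does not depend on $z(e)$. So if the second possibility occurs in $F_m$, then $\xi$ and $\xi[f(\xi)]$ are points of $F_m$ with different values of $\chi_e$. This again contradicts constancy.
\end{proof}

\section{Universality of Skolem theories}\label{sec:universal}

We now stretch the generic along $\Acal$. The resulting extension of $K$ will define $K$, then the generic, and then $\Acal$.

\subsection{The ultrapower}

A \emph{support} is a $\prec$-increasing string $\bar u$ whose length $k$ is in $J$. Its shape is $(k,E_{\bar u})$, where
\[
E_{\bar u}=\{e\in k^r:R(\bar u\circ e)\}.
\]
This set has a small code by Lemma~\ref{lem:strings}, so it belongs to $K$. Points of this shape are called \emph{$\bar u$-points}. If the range of a support $\bar v$ includes that of $\bar u$, then the map between their positions is also in $K$. Restricting along it sends each $\bar v$-point $\xi$ to a $\bar u$-point $\xi\rest\bar u$. Any two supports have a common extension.

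A \emph{name} is a pair $(\bar u,f)$, where $\bar u$ is a support and $f\in K$. Declare an atomic relation $\varphi$, possibly equality, to hold of names $(\bar u_1,f_1),\dots,(\bar u_n,f_n)$ if
\[
K\models\varphi\big(f_1(\xi\rest\bar u_1),\dots,f_n(\xi\rest\bar u_n)\big)
\]
for almost all $\bar v$-points $\xi$, where $\bar v$ is a common extension of the supports. Restriction sends points of $F_m$ to points of $F_m$. So by Lemma~\ref{lem:generic}(1) the verdict is unchanged when $\bar v$ is enlarged, and it is therefore independent of $\bar v$. Function symbols act pointwise.

Let $N$ be the quotient structure, and write $[\bar u,f]$ for the class of a name. We say that $\bar u$ is a support of this element. The structure $N$ is interpreted in $\Acal$. By Lemma~\ref{lem:generic}(1), {\L}o\'s's theorem holds for quantifier-free formulas. Since $B$ is universal, $N\models B$. It follows that {\L}o\'s's theorem holds for bounded formulas as well. We identify $K$ with the substructure of constant functions.

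\begin{lemma}\label{lem:NseesK}
Every number of $N$ below a small number is in $K$. The sets $J$ and $K$ are definable in $N$, as are the maps $i\mapsto s_i$ and $m\mapsto F_m$.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:generic}(1). Suppose $N\models\Stage([\bar u,f],[\bar u,f'])$. By {\L}o\'s's theorem and Lemma~\ref{lem:K}, there is $m\in J$ such that $f(\xi)\in J$ for all $\bar u$-points $\xi$ of $F_m$. These values are below $p$, so they attain a maximum in $K$, and this maximum is in $J$. Hence $[\bar u,f]\in J$.

So the formula $\exists S\,\Stage(m,S)$ defines $J$ in $N$. By absoluteness, $N$ computes $S_m$ and $F_m$ correctly for $m\in J$. The entries of these stages in $N$ are exactly the elements of $K$, by the first claim.
\end{proof}

For a support $\bar u$, let $\xi_{\bar u}\in N$ be the class of the identity function on $\bar u$-points. By {\L}o\'s's theorem, $N$ sees $\xi_{\bar u}$ as a $\bar u$-point $(x,z)$ of every $F_m$, and
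\begin{equation}\label{eq:seed}
[\bar u,f]=f(\xi_{\bar u}).
\end{equation}
These points cohere under restriction. So $x(j)$ depends only on $u_j$, and $z(e)$ depends only on $\bar u\circ e$. In this way we obtain elements $x_u\in N$ for $u\in\Acal$, and $z_t\in N$ for tuples $t\in R$. The map $u\mapsto x_u$ is increasing, and the label of $z_t$ is $(x_{t_1},\dots,x_{t_r})$.

\begin{lemma}\label{lem:support}
Every support of $x_v$ contains $v$.
\end{lemma}

\begin{proof}
Suppose that $x_v=[\bar u,f]$ and that $v$ does not occur in $\bar u$. Insert $v$ into $\bar u$ to get a support $\bar v$, with $v$ at position $j$. Then $f(\xi\rest\bar u)=x(j)$ for all $\bar v$-points $\xi=(x,z)$ of some $F_m$. But $F_m$ has two $\bar v$-points with the same restriction to $\bar u$ and different $j$-th vertices.
\end{proof}

Call an element of $N$ a \emph{witness} if it lies in a block of $F_m$ for every $m\in J$. This property is definable in $N$, by Lemma~\ref{lem:NseesK}.

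\begin{lemma}\label{lem:witness}
The witnesses are exactly the elements $z_t$ for $t\in R$.
\end{lemma}

\begin{proof}
Each $z_t$ is a witness. Conversely, let $[\bar u,f]$ be a witness, and take $m$ from Lemma~\ref{lem:generic}(2). By {\L}o\'s's theorem, $f(\xi)$ lies in a block of $F_m$ almost everywhere. So for almost all $\xi=(x,z)$ there is $e\in E_{\bar u}$ with $f(\xi)=z(e)$. By Lemma~\ref{lem:generic}(1), a single $e$ works almost everywhere. Thus $[\bar u,f]=z_{\bar u\circ e}$.
\end{proof}

Let $R^*$ be the set of labels of witnesses. Let $\Acal^*$ be the structure with relation $R^*$ whose universe is the set of coordinates of these labels. Recall that every element of $\Acal$ occurs in a tuple of $R$.

\begin{corollary}\label{cor:Astar}
The structure $\Acal^*$ has an identity-preserving interpretation in $N$, and $u\mapsto x_u$ is an $\Acal$-definable isomorphism from $\Acal$ onto $\Acal^*$. \qed
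\end{corollary}

\subsection{Universality up to bi-interpretability}

It remains to see that $N$ can recognize itself as the ultrapower built from $\Acal^*$.

\begin{theorem}\label{thm:biint}
If an ordered theory $A$ interprets a Skolem theory $B$, then $A$ is bi-interpretable with a finite extension of $B$.
\end{theorem}

\begin{proof}
Write $^*$ for transport along the isomorphism $\Acal\to\Acal^*$. It sends $\Bcal$, $K$, and $N$ to structures $\Bcal^*$, $K^*$, and $N^*$ interpreted in $\Acal^*$, and hence in $N$. By Lemma~\ref{lem:onesided} and Corollary~\ref{cor:Astar}, it is enough to define the isomorphism $[\bar u,f]\mapsto[\bar u^*,f^*]$ in $N$. We do so in three steps.

\emph{The map $m\mapsto m^*$ on $J$.} Let $m\in J$. A \emph{count up to $m$} is a numerically coded sequence $\zeta=\seq{\zeta_0,\dots,\zeta_m}\in N$ of elements of $\Acal^*$ such that, in $\Acal^*$, the element $\zeta_0$ represents zero and each $\zeta_{i+1}$ represents the successor of what $\zeta_i$ represents. This notion is definable in $N$. We claim that a count up to $m$ exists, and that its last entry always represents $m^*$.

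For existence, sort a string of length $m+1$ from Lemma~\ref{lem:strings}(c). This gives a support $\bar u$ and a map $\pi\in K$ such that $u_{\pi(i)}$ represents $i$. If $\xi_{\bar u}=(x,z)$, then $x\circ\pi$ is a count.

Now let $\zeta$ be any count up to $m$, let $\bar u$ be a support of $\zeta$, and write $\xi_{\bar u}=(x,z)$. Each $i\le m$ is in $K$, so $\bar u$ is also a support of $\zeta_i$. By Lemma~\ref{lem:support}, $\zeta_i=x(\pi(i))$ for a unique position $\pi(i)$. The map $\pi$ has a bounded definition from $\zeta$ and $x$, so it is coded in $N$. Its code is below a small number, so it lies in $K\subseteq\Bcal$. By Lemma~\ref{lem:strings}(a), the relation ``$u_j$ represents $i$'', for $i\le m$, is also coded in $\Bcal$. Bounded induction in $\Bcal$ now shows that $u_{\pi(i)}$ represents $i$ for all $i\le m$. This proves the claim.

\emph{The map $f\mapsto f^*$ on $K$.} Suppose $i<2^m$ with $m\in J$. Then $i^*$ is the unique number of $\Bcal^*$ below $2^{m^*}$ whose $j^*$-th binary digit equals the $j$-th digit of $i$, for all $j<m$. So $N$ defines $i\mapsto i^*$ for these $i$. Every small number is below $2^{2^m}$ for some $m\in J$, so one repetition of the argument defines the map on all small numbers. Finally, $(s_i)^*$ is the $i^*$-th entry of the stages of $\Bcal^*$.

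\emph{The map $\bar u^*\mapsto\xi_{\bar u}$.} Given a support $\bar u^*$ of $\Acal^*$, the model $N$ finds the $k\in J$ such that $\bar u^*$ has length $k^*$. Then $\xi_{\bar u}$ is the unique point $(x,z)$ with $k$ vertices such that
\begin{itemize}
\item $x(j)$ is the $j^*$-th entry of $\bar u^*$ for each $j<k$;
\item the domain of $z$ is $\{e\in k^r:R^*(x\circ e)\}$; and
\item $z(e)$ is the unique witness with label $x\circ e$.
\end{itemize}

By \eqref{eq:seed}, the required isomorphism is $f(\xi_{\bar u})\mapsto[\bar u^*,f^*]$, which we have now defined in $N$.
\end{proof}

\subsection{Universality up to synonymy}

To apply Theorem~\ref{thm:FV} we must remove the quotient from the definition of $N$. For this we choose a canonical name for each element.

\begin{lemma}\label{lem:least}
Every $\alpha\in N$ has a support $\bar w$ whose range is included in that of all its supports. Moreover, there is a least small $i$ with $\alpha=[\bar w,s_i]$.
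\end{lemma}

\begin{proof}
Let $\alpha=[\bar u,f]$, where $\bar u$ has length $k$. Call two $\bar u$-points \emph{$j$-twins} if their vertices differ exactly at position $j$, and their $z$-parts agree on every $e$ in which $j$ does not occur. The pairs of $j$-twins in a frame $F_m$ are exactly the pairs of restrictions of its full $(k+1)$-points along the two increasing maps which omit $j$ and $j+1$.

Color a full $(k+1)$-point by the set of $j$ for which $f$ agrees on these two restrictions. By Lemma~\ref{lem:generic}(1) the color has a constant value $D\subseteq k$ on some $F_m$. So for $j\in D$ the function $f$ agrees on all $j$-twins in $F_m$, and for $j\notin D$ it agrees on none. Let $\bar w$ be $\bar u$ with the positions in $D$ deleted.

Suppose $\alpha=[\bar u',f']$ and $u_j$ does not occur in $\bar u'$. Take a common extension $\bar v$ of $\bar u$ and $\bar u'$, and $m'\ge m$ such that $f(\eta\rest\bar u)=f'(\eta\rest\bar u')$ for all $\bar v$-points $\eta$ of $F_{m'}$. Choose two such points which are twins at the position of $u_j$. They have the same restriction to $\bar u'$, and their restrictions to $\bar u$ are $j$-twins. Hence $j\in D$. So every support of $\alpha$ includes $\bar w$.

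Next we show that $\bar w$ is a support of $\alpha$. For a $\bar u$-point $\xi=(x,z)$ of $F_m$, define a $\bar u$-point $\xi^\flat=(x^\flat,z^\flat)$ of $F_m$ with the same restriction to $\bar w$. Choose its vertices at positions in $D$ as small as possible, and then its remaining $z$-values as small as possible. Thus $\xi^\flat$ is obtained from $\xi\rest\bar w$ by a function in $K$, and $x^\flat(j)\le x(j)$.

The set of $j\in D$ with $x^\flat(j)=x(j)$ is constant almost everywhere. If it contained some $j$, then $\bar w$ would be a support of $x_{u_j}$, contrary to Lemma~\ref{lem:support}. So for almost all $\xi$ we have $x^\flat(j)<x(j)$ for every $j\in D$.

Pass from such a $\xi$ to $\xi^\flat$ by lowering the vertices at positions $j\in D$ one at a time, from left to right. At each step reset the $z(e)$ in which $j$ occurs to the least members of their new blocks. Each step replaces a point of $F_m$ by a $j$-twin. By bounded induction in $K$ we get $f(\xi)=f(\xi^\flat)$. Hence $\bar w$ is a support of $\alpha$.

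Finally, write $\alpha=[\bar w,s_n]$. The function sending $\xi$ to the least $i\le n$ with $s_i(\xi)=s_n(\xi)$ is in $K$, because $s_0,\dots,s_n$ are entries of one stage. It is constant almost everywhere, and its constant value is the least $i$ with $\alpha=[\bar w,s_i]$.
\end{proof}

\begin{theorem}\label{thm:syn}
If an ordered theory $A$ with pairing interprets a Skolem theory $B$, then $A$ is synonymous with a finite extension of $B$.
\end{theorem}

\begin{proof}
Given $\alpha\in N$, take $\bar w$ and $i$ as in Lemma~\ref{lem:least}. Since $i\in I$, there is a string of length $i$ with all entries equal to $o$. Send $\alpha$ to the pair of the codes, from Lemma~\ref{lem:strings}(d), of $\bar w$ and of this string. This is an $\Acal$-definable injection of $N$ into $\Acal$. Replacing $N$ by its image makes both interpretations in Theorem~\ref{thm:biint} identity-preserving. Now apply Theorem~\ref{thm:FV}.
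\end{proof}

\section{Synonymy in arithmetic}\label{sec:arithmetic}

We first turn two embeddings into a synonymy. After that it remains only to check the hypotheses for the theories in the main theorems.

\subsection{From mutual interpretability to synonymy}

\begin{definition}
An ordered theory with pairing is \emph{tame} if it interprets a Skolem theory which is synonymous with one of its own finite extensions.
\end{definition}

\begin{theorem}\label{thm:collapse}
Mutually interpretable tame theories are synonymous.
\end{theorem}

\begin{proof}
Let $U$ and $V$ be such theories, and fix an interpretation of $\EA$ in $U$. Let $U^+$ extend $U$ by a new unary predicate, with the axiom that it holds of exactly the representatives of one number $c$. The theory $U^++(c=0)$ is a definitional extension of $U$. The theory $U^++(c\ne0)$ is synonymous with $U^+$, by replacing $c$ with $c-1$. Therefore
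\[
U^+\equiv U\boxplus U^+.
\]

The theory $U^+$ is ordered and has pairing. It interprets $V$, and hence it interprets a Skolem theory synonymous with a finite extension of $V$. By Theorem~\ref{thm:syn}, $U^+\equiv V+\varphi$ for some sentence $\varphi$. So
\[
V\equiv U^+\boxplus(V+\neg\varphi)\equiv U\boxplus U^+\boxplus(V+\neg\varphi)\equiv U\boxplus V.
\]
By symmetry $U\equiv V\boxplus U$, and hence $U\equiv V$.
\end{proof}

\subsection{First-order arithmetic}

\begin{lemma}\label{lem:ISn}
Let $n\ge0$ and let $\beta$ be a Boolean combination of $\Sigma_{n+1}$ sentences. Then $\ISig_n+\beta$ has a definitional extension which is a Skolem theory. In particular it is tame.
\end{lemma}

\begin{proof}
Add symbols for the sequence operations, and for finitely many elementary functions which provably generate all the others by composition. Pairing, exponentiation, and a clocked universal function suffice. For each $\Sigma_{n+1}$ sentence occurring in $\beta$, add a constant for its least witness, with value $0$ if there is none.

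If $n\ge1$ we need one more symbol. Regard each number $i$ as a $\Pi_{n-1}$ formula with parameters and one free variable. Let $w(i)$ be one more than its least solution, or $0$ if it has none. The graph of $w$ is $\Pi_n$. By strong $\Sigma_n$-collection, which is provable in $\ISig_n$, each restriction $w\rest b$ is coded. Add a symbol $W(b)$ for its code.

Consider a substructure of a model of the expanded theory. It is $\Sigma_n$-elementary by the Tarski--Vaught test, and it satisfies $\EA$. It computes $w$ correctly and sees that $W(b)$ codes $w\rest b$. So its $\Sigma_n$-definable sets are coded below every bound, and it satisfies $\ISig_n$. It contains the least witnesses for the true $\Sigma_{n+1}$ sentences in $\beta$, and has no witnesses for the false ones. So it satisfies $\beta$ and all the defining axioms. By the {\L}o\'s--Tarski theorem, the expanded theory has a finite universal axiomatization.

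Property (S3) follows by induction on terms. For an elementary function symbol, the table of values is elementary in the tables of the arguments. For a term $W(t(i))$, the table is elementary in the table of $t$ and in $W(b)$, where $b$ is the largest value in that table. Property (S2) follows from (S3), since quantifier-free formulas have characteristic functions given by terms.
\end{proof}

\begin{lemma}\label{lem:pi}
Every finitely axiomatized sequential theory $U$ which interprets $\EA$ is mutually interpretable with $\EA+\pi$ for some $\Pi_1$ sentence $\pi$.
\end{lemma}

\begin{proof}
Let $\pi$ say that if $\tow(q)$ exists then $q$ is not a cut-free refutation of $U$. In $\EA+\pi$, a cut inside the domain of $\tow$ contains no such refutation. So $\EA+\pi$ interprets $U$, by Theorem~\ref{thm:cuts}(2).

Conversely, by Theorem~\ref{thm:cuts}(1) the theory $U$ defines a cut $C$ inside the domain of $\tow$ which contains no such refutation. The numbers below $\tow(q)$ for some $q\in C$ form an initial segment closed under exponentiation. If $\tow(q)$ lies in this segment then $q\in C$. So the segment satisfies $\EA+\pi$.
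\end{proof}

\subsection{Second-order arithmetic}

\begin{lemma}\label{lem:ACA}
The theories $\ACA$ and $\PCA$ have definitional extensions which are Skolem theories. In particular they are tame.
\end{lemma}

\begin{proof}
Code a finite sequence of numbers and sets by the tagged columns of a single set, and treat any other object as an empty sequence. The sequence operations are then arithmetically definable. All arithmetically definable operations on numbers and sets are generated by finitely many of them. Besides the arithmetic symbols, it suffices to have pairing, singleton, join, complement, least element, definition by cases, and comprehension for a universal $\Sigma^0_1$ formula.

Add symbols for these operations to $\ACA$. Every substructure is then elementary for arithmetical formulas and closed under arithmetical comprehension. So it satisfies $\ACA$ and the defining axioms, and the {\L}o\'s--Tarski theorem applies as before. Terms define arithmetical operations, which gives (S2) and (S3).

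For $\PCA$ add the hyperjump as well. If a tree computable from $X$ has a path, then its leftmost path is arithmetical in $X$ and the hyperjump of $X$. So substructures contain witnesses for true $\Sigma^1_1$ statements, and they compute hyperjumps correctly. The hyperjumps of the entries of a sequence are uniformly computable from the hyperjump of the sequence. This gives (S3) by induction on terms, and (S2) follows.
\end{proof}

For $\WKL$ we use H\'ajek's interpretation \cite{Hajek}. We recall a construction, since we need it to be parameter-free and identity-preserving.

\begin{lemma}\label{lem:WKL}
Let $n\ge1$, and let $U$ be a finitely axiomatized theory between $\RCA+\ISig^0_n$ and $\WKL+\ISig^0_n$. Then $\ISig_n$ is synonymous with a finite extension of $U$. In particular, $U$ is tame and mutually interpretable with $\ISig_n$.
\end{lemma}

\begin{proof}
Work in $M\models\ISig_n$. Let $T_e^X$ be the usual enumeration of binary trees for the $\Pi^0_1(X)$ classes, arranged so that level $t$ depends only on $X\rest t$. Write $Y_i$ for the $i$-th column of $Y$. Consider the following $\Pi^0_1$ condition on $Y$: for all $e,i,j,t$, if $T_e^{Y_i\oplus Y_j}$ has a node of length $t$, then $Y_{\seq{e,i,j}+1}\rest t$ is such a node. The tree for this condition is infinite. Indeed, we can fill in the first $t$ bits of the first $t$ columns in order, each time extending a longest node of length at most $t$ in the relevant tree.

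The low basis theorem is provable in $\ISig_1$ \cite[Section~I.3]{HP}, and its proof defines a path $Y$ without parameters. The first $m$ bits of the jump $Y'$ are the lexicographically least string for which the tree remains infinite when the computations marked $0$ are required to diverge. Thus $Y'$ is $\Delta_2$ and its initial segments are coded. It follows that $\Sigma_1(Y)$-induction holds, and that $\Sigma_n(Y)$ formulas are $\Sigma_n$ if $n\ge2$.

The columns of $Y$ include a path through every infinite tree $T_e^{Y_i\oplus Y_j}$. So they are closed under join and satisfy $\Sigma^0_1$-separation. Hence $M$ together with these columns satisfies $\WKL+\ISig^0_n$.

Represent each column by its least index, which exists by $\Sigma_1(Y)$-induction, and use tags to keep numbers and sets apart. This interpretation is identity-preserving. Its inverse takes the first-order part, and the expanded model defines the map sending each set to its least index. Now apply Lemma~\ref{lem:onesided} and Theorem~\ref{thm:FV}. The last claim follows from Lemma~\ref{lem:ISn}, since the numbers of $U$ satisfy $\ISig_n$.
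\end{proof}

\begin{proof}[Proof of the Main Theorems]
By Lemmas~\ref{lem:ISn}, \ref{lem:ACA}, and~\ref{lem:WKL}, every theory listed in Main Theorem~\ref{main2} is tame. So Theorem~\ref{thm:collapse} gives the first assertion of that theorem. The second follows from Lemma~\ref{lem:pi}, since $\EA+\pi$ is on the list. Main Theorem~\ref{main1} follows from the mutual interpretability in Lemma~\ref{lem:WKL}. Main Theorem~\ref{main3} is Theorem~\ref{thm:biint}, applied to a Skolem theory witnessing that $B$ is tame.
\end{proof}

\begin{corollary}
For $n\ge1$, the theory $\ISig_n$ is synonymous with $\ISig_n+\neg\Con(\ISig_n)$.
\end{corollary}

\begin{proof}
Both theories are on the list, and they are mutually interpretable by Feferman's argument. Namely, by the formalized second incompleteness theorem $\ISig_n+\Con(\ISig_n)$ proves the consistency of the second theory, and so interprets it. If $\Con(\ISig_n)$ fails, use the identity interpretation.
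\end{proof}

\section{Final remarks}\label{sec:final}

Synonymy is usually regarded as the strictest useful notion of sameness for theories. Our results show how little it preserves among finitely axiomatized theories of arithmetic. It does not distinguish first-order from second-order theories, it does not detect weak K\"onig's lemma, and it does not preserve $\Sigma_1$-soundness. This is the opposite of the situation for extensions of $\PA$. The translations do change what the numbers are. For instance, $(\omega,\mathcal P(\omega))$ corresponds to a model of $\ISig_1$ of size continuum.

Tameness cannot be dropped from Theorem~\ref{thm:collapse}, even in the language of arithmetic. The theory $\BSig_1+\exp+\neg\ISig_1$ is ordered and has pairing, and by Lemma~\ref{lem:pi} it is mutually interpretable with some $\EA+\pi$. The latter has a rigid countable model, consisting of the values of the closed terms from Lemma~\ref{lem:ISn}. But Kossak \cite{Kossak} proved that every countable model of the former has continuum many automorphisms; see also \cite[Section~2]{FKWY}. Bi-interpretations preserve countability and automorphism groups, so the two theories are not bi-interpretable.

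Collection principles thus seem to mark the limit of our method. They assert that bounds exist without supplying Skolem functions of the kind we need. Similarly, we do not see how to make the choices required by $\ATR$ definably.

\begin{question}
Is $\BSig_{n+1}$ bi-interpretable with $\ISig_n$ for $n\ge1$? Is $\ATR$, like the other four of the Big Five, synonymous with $\EA$ plus a $\Pi_1$ sentence?
\end{question}

\end{document}
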